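# A Short Completeness Proof for Logics of Knowledge and Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern, van der Meyden, and Vardi axiomatized the logics of knowledge and linear time that arise from assuming perfect recall, no learning, synchrony, or a unique initial state. We give a short, self-contained proof of all their soundness and completeness theorems, for any number of agents. One model construction handles the eight combinations of the first three assumptions. The hardest part of the original proof, an induction over sequences of trees of states, is replaced by a lemma saying that fair paths lift to fair paths.

## 1 Introduction

How knowledge interacts with time in a distributed system depends on what the agents can remember and observe [FHMV95]. Halpern and Vardi [HV89] classified the resulting logics and showed that several have no recursive axiomatization. Van der Meyden [Mey94] axiomatized perfect recall. Halpern, van der Meyden, and Vardi [HMV04] then proved a family of completeness theorems that also covers no learning, and Belardinelli and Lomuscio [BL12] extended these to monodic first-order languages. We know of no proof of the whole family that is simpler than the one in [HMV04].

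The difficulty lies in no learning. When an agent considers $\varphi$ possible, the model needs a second run on which $\varphi$ holds and which looks the same to the agent forever. That run must fulfill its own eventualities, and it needs further runs of the same kind for the other agents. In [HMV04] all these runs are built together, from a sequence of *$k$-trees* of states. This requires transition functions between trees, formulas that describe a tree from each of its nodes, and a three-part induction on the height of the tree.

We build the runs one at a time. Roughly, a path is *fair* if, in some refinement of its state space, it follows every finite plan infinitely often. Because the refinement is arbitrary, this notion mentions neither the agents nor the depth of nesting of knowledge. We show that the second run can always be taken to be fair if the first is. No trees are then needed, and one construction replaces the seven in [HMV04].

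Much of the rest is borrowed. Graphs of consistent atoms go back to Kozen and Parikh [KP81]. From [HMV04] we take the stratification by depth, the use of sequences of views as local states, the padding of runs, and the treatment of common knowledge and initial states. Lemmas 4.1 and 4.4 also have counterparts there, and we prove them afresh. Our plans are the positional strategies of Banach–Mazur games on graphs [BGK03, Grä08], whose connection with fairness is known [VV06]. Serving finitely many types in turn is familiar from quasimodel constructions [HWZ00, WZ02]. What is new, to our knowledge, is fairness relative to an arbitrary refinement (Definition 4.2) and its lifting property (Lemma 4.5).

Section 2 fixes the semantics, and Section 3 states the axioms and theorems. Section 4 contains the lemmas on paths, and Section 5 derives the theorems from them. Section 6 makes two remarks on no learning, and Section 7 compares the proof with the original.

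## 2 The Formal Model

Fix $m\ge1$ agents. The language $KL_m$ is built from primitive propositions using $\neg$, $\wedge$, $K_1,\dots,K_m$, $\bigcirc$ (next), and $U$ (until). The language $CKL_m$ also has $E$ (everyone knows) and $C$ (common knowledge). We write $L_i$ for $\neg K_i\neg$, and $d(\varphi)$ for the depth of nesting of the operators $K_i$ in $\varphi$.

A *run* $r$ assigns to each time $n\in\mathbb N$ a tuple $r(n)=(r_e(n),r_1(n),\dots,r_m(n))$ of local states, one for the environment and one for each agent. An *interpreted system* $\mathcal I$ is a set of runs together with a truth assignment at each *point* $(r,n)$. Put $(r,n)\sim_i(r',n')$ if $r_i(n)=r'_i(n')$. Propositions and Boolean connectives are evaluated as usual, and at a point $(r,n)$:

- $K_i\varphi$ holds if $\varphi$ holds at all $(r',n')\sim_i(r,n)$;
- $E\varphi$ holds if every $K_i\varphi$ does;
- $C\varphi$ holds if $\varphi$ holds at all points *reachable* from $(r,n)$ by finitely many steps along the relations $\sim_i$;
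- $\bigcirc\varphi$ holds if $\varphi$ holds at $(r,n+1)$;
- $\varphi\,U\chi$ holds if, for some $n'\ge n$, $\chi$ holds at $(r,n')$ and $\varphi$ holds at $(r,h)$ for $n\le h<n'$.

To *condense* a sequence is to replace each maximal block of equal consecutive terms by a single term. Agent $i$'s *history* at $(r,n)$ is the condensation of $(r_i(0),\dots,r_i(n))$, and its *future* is the condensation of $(r_i(n),r_i(n+1),\dots)$. We consider four properties of systems, the first three being required for every agent $i$:

- *pr* (perfect recall): $i$ has the same history at $\sim_i$-related points;
- *nl* (no learning): $i$ has the same future at $\sim_i$-related points;
- *sync* (synchrony): $(r,n)\sim_i(r',n')$ implies $n=n'$;
- *uis* (unique initial state): $r(0)=r'(0)$ for all runs $r,r'$.

For a set $x$ of these properties, $\mathcal C_m^x$ is the class of interpreted systems for $m$ agents that have them all.

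## 3 Axiom Systems

The system $\mathrm{S5}^U_m$ consists of the following axioms and rules, named as in [HMV04].

- K1. All propositional tautologies
- K2. $K_i\varphi\wedge K_i(\varphi\Rightarrow\chi)\Rightarrow K_i\chi$
- K3. $K_i\varphi\Rightarrow\varphi$
- K4. $K_i\varphi\Rightarrow K_iK_i\varphi$
- K5. $\neg K_i\varphi\Rightarrow K_i\neg K_i\varphi$
- T1. $\bigcirc\varphi\wedge\bigcirc(\varphi\Rightarrow\chi)\Rightarrow\bigcirc\chi$
- T2. $\bigcirc\neg\varphi\Leftrightarrow\neg\bigcirc\varphi$
- T3. $\varphi\,U\chi\Leftrightarrow\chi\vee(\varphi\wedge\bigcirc(\varphi\,U\chi))$
- R1. Modus ponens
- R2. From $\varphi$ infer $K_i\varphi$
- RT1. From $\varphi$ infer $\bigcirc\varphi$
- RT2. From $\theta\Rightarrow\neg\chi\wedge\bigcirc\theta$ infer $\theta\Rightarrow\neg(\varphi\,U\chi)$

(The arXiv text of [HMV04] prints T2 as a left-to-right implication, but its proofs use both directions. Both are needed, since otherwise the system would remain sound with $\bigcirc$ and $U$ read universally over branching time.)

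The system $\mathrm{S5C}^U_m$ adds:

- C1. $E\varphi\Leftrightarrow\bigwedge_iK_i\varphi$
- C2. $C\varphi\Rightarrow E(\varphi\wedge C\varphi)$
- RC1. From $\theta\Rightarrow E(\varphi\wedge\theta)$ infer $\theta\Rightarrow C\varphi$

Four axioms connect knowledge and time:

- KT2. $K_i\bigcirc\varphi\Rightarrow\bigcirc K_i\varphi$
- KT3. $K_i\varphi_1\wedge\bigcirc(K_i\varphi_2\wedge\neg K_i\varphi_3)\Rightarrow L_i\big(K_i\varphi_1\,U\,(K_i\varphi_2\,U\,\neg\varphi_3)\big)$
- KT4. $K_i\varphi_1\,U\,K_i\varphi_2\Rightarrow K_i(K_i\varphi_1\,U\,K_i\varphi_2)$
- KT5. $\bigcirc K_i\varphi\Rightarrow K_i\bigcirc\varphi$

For $x\subseteq\{pr,nl,sync\}$, let $\mathrm{AX}^x_m$ be $\mathrm{S5}^U_m$ plus the applicable entries of this table.

| | $sync\notin x$ | $sync\in x$ |
|---|---|---|
| $pr\in x$ | KT3 | KT2 |
| $nl\in x$ | KT4 | KT5 |

The next three statements together contain all nine theorems of [HMV04, Section 3].

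**Theorem 3.1.** *For all $m$ and all $x\subseteq\{pr,nl,sync\}$, $\mathrm{AX}^x_m$ is sound and complete for $KL_m$ over $\mathcal C^x_m$.*

**Theorem 3.2.** *For all $m$ and all $x\subseteq\{sync,uis\}$, $\mathrm{S5C}^U_m$ is sound and complete for $CKL_m$ over $\mathcal C^x_m$.*

**Theorem 3.3.**

*(a) Let $x\subseteq\{pr,nl,sync\}$. If $nl\notin x$, or if $m=1$ and $pr\in x$, then $\mathrm{AX}^x_m$ is sound and complete for $KL_m$ over $\mathcal C^{x,uis}_m$.*

*(b) For all $m$, the classes $\mathcal C_m^{nl,sync,uis}$ and $\mathcal C_m^{pr,nl,sync,uis}$ coincide, and $\mathrm{AX}_m^{pr,nl,sync}+\{K_i\varphi\Leftrightarrow K_1\varphi\}$ is sound and complete for $KL_m$ over this class.*

## 4 A Framework of Fair Paths

Fix $x\subseteq\{pr,nl,sync\}$ and the logic $\mathrm{AX}^x_m$. For common knowledge, take $x=\{sync\}$ and the logic $\mathrm{S5C}^U_m$ instead. We write $\varphi\le\chi$ if $\varphi\Rightarrow\chi$ is provable, and say that $\varphi$ *meets* $\chi$ if $\varphi\wedge\chi$ is consistent.

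We identify provably equivalent formulas. This is legitimate because all the modal operators are monotone. For $K_i$, $E$, and $\bigcirc$ this is immediate, and for $C$ it follows from C2 and RC1. For $U$, suppose $\varphi\le\varphi'$ and $\chi\le\chi'$, and let $\theta=(\varphi\,U\chi)\wedge\neg(\varphi'\,U\chi')$. Then $\theta\le\neg\chi\wedge\bigcirc\theta$ by T1–T3, so $\theta$ is inconsistent by RT2.

### 4.1 Paths and fairness

An *algebra* is a finite nonempty set of formulas closed under $\neg$ and $\wedge$. The *atoms* of an algebra $\Gamma$ are its minimal consistent members. Their disjunction is provable, and an atom that meets a formula $\varphi\in\Gamma$ implies $\varphi$. If $\Delta\subseteq\Gamma$ is an algebra, each $\Gamma$-atom $s$ implies a unique $\Delta$-atom, its *restriction* $s|\Delta$. The algebra generated by two algebras $\Gamma$ and $\Delta$ is written $\Gamma+\Delta$. Its atoms are the consistent conjunctions of a $\Gamma$-atom and a $\Delta$-atom.

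For $\Gamma$-atoms $s,t$, draw an edge $s\to t$ if $s$ meets $\bigcirc t$. Since $\bigcirc$ commutes with the Boolean connectives,
$$s\le\bigcirc\bigvee\{t:s\to t\}.\tag{1}$$
In particular, every atom has a successor.

A *$\Gamma$-path* is a nonempty finite or infinite sequence $s_0\to s_1\to\cdots$ of $\Gamma$-atoms. Restricting each term of a $\Gamma$-path $\alpha$ to $\Delta\subseteq\Gamma$ gives a $\Delta$-path $\alpha|\Delta$. If $\alpha$ ends with the atom that starts $\beta$, their *fusion* $\alpha\cdot\beta$ is $\alpha$ followed by the rest of $\beta$.

In the following lemma, $\varphi$ and $\chi$ need not belong to $\Gamma$.

**Lemma 4.1.** *If a $\Gamma$-atom $s$ meets $\varphi\,U\chi$, then there is a finite $\Gamma$-path from $s$ whose last term meets $\chi$ and whose other terms meet $\varphi$.*

**Proof.** Consider the finite paths from $s$ in which every term but the last meets $\varphi$, and let $\theta$ be the disjunction of their last terms. Then $s\le\theta$, and $\theta\wedge\varphi\le\bigcirc\theta$ by (1). If the lemma fails, then $\theta\le\neg\chi$. By T3, the formula $\theta'=\theta\wedge(\varphi\,U\chi)$ then satisfies $\theta'\le\neg\chi\wedge\bigcirc\theta'$. So $\theta'$ is inconsistent by RT2, although $s$ meets it. ∎

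**Definition 4.2.** A *$\Delta$-plan* is a function $g$ that assigns to each $\Delta$-atom $s$ a finite $\Delta$-path $g(s)$ from $s$ with at least one edge. For $\Gamma\subseteq\Delta$, a $\Gamma$-path *carries out* $g$ if it contains $g(s)|\Gamma$ as a contiguous segment for some $s$.

An infinite $\Gamma$-path is *fair* if there is an algebra $\Delta\supseteq\Gamma$ such that every suffix of the path carries out every $\Delta$-plan. We say that $\Delta$ *witnesses* its fairness.

A fair path stays fair, with the same witness, if we restrict it to a subalgebra, pass to a suffix, or fuse a finite path in front of it.

**Lemma 4.3.**

*(a) Every $\Gamma$-atom starts a fair $\Gamma$-path.*

*(b) Let $(s_0,s_1,\dots)$ be a fair $\Gamma$-path, and let $\varphi,\chi\in\Gamma$.*

- *If $\bigcirc\varphi\in\Gamma$, then $s_n\le\bigcirc\varphi$ iff $s_{n+1}\le\varphi$.*
- *If $\varphi\,U\chi\in\Gamma$, then $s_n\le\varphi\,U\chi$ iff there is $n'\ge n$ with $s_{n'}\le\chi$ and $s_h\le\varphi$ for $n\le h<n'$.*

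**Proof.** (a) There are countably many $\Gamma$-plans. List them so that each occurs infinitely often, and apply them in turn, each to the last atom of the path built so far.

(b) For $\theta\in\Gamma$, if $s_n\le\bigcirc\theta$ then $s_{n+1}$ meets $\theta$, so $s_{n+1}\le\theta$. Taking $\theta=\varphi$ and $\theta=\neg\varphi$ proves the first claim.

By the same observation and T3, if $s_h\le\neg(\varphi\,U\chi)$, then $s_h\le\neg\chi$, and either $s_h\le\neg\varphi$ or $s_{h+1}\le\neg(\varphi\,U\chi)$. This gives the "if" direction of the second claim.

Likewise, if $s_h\le(\varphi\,U\chi)\wedge\neg\chi$, then $s_h\le\varphi$ and $s_{h+1}\le\varphi\,U\chi$. So "only if" can fail only when $s_h\le(\varphi\,U\chi)\wedge\neg\chi$ for all $h\ge n$. Let $\Delta$ witness fairness. By Lemma 4.1, some $\Delta$-plan leads from each atom implying $(\varphi\,U\chi)\wedge\neg\chi$ to an atom implying $\chi$. The suffix from $n$ cannot carry out this plan, a contradiction. ∎

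### 4.2 Views and lifting

Fix an agent $i$. Call a formula $A$ *$i$-local* if $A=K_iA$. By S5 reasoning, every Boolean combination of formulas $K_i\varphi$ is $i$-local. For such an $A$ we have $A\le\neg\varphi$ iff $A\le K_i\neg\varphi$. In other words,
$$\text{an $i$-local formula meets $\varphi$ iff it meets $L_i\varphi$.}\tag{2}$$

Let $\Gamma^i$ be the algebra generated by $\{K_i\varphi:\varphi\in\Gamma\}$, and put $\Gamma^{+i}=\Gamma+\Gamma^i$. The *view* of a $\Gamma^{+i}$-atom $t$ is $t|\Gamma^i$. We have
$$A\le L_it\quad\text{whenever $t$ has view $A$.}\tag{3}$$
Indeed, write $t=s\wedge A$ with $s$ a $\Gamma$-atom. The formula $L_is$ lies in $\Gamma^i$ and meets $A$, so $A\le L_is\wedge K_iA\le L_it$.

The *trace* of a sequence is the sequence itself if $sync\in x$, and its condensation otherwise. The trace of a fusion, of finitely or infinitely many finite pieces, is the fusion of their traces. Paths with equal traces still have equal traces after restriction.

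A *$\Gamma$-lift* of a $\Gamma^i$-path $\alpha$ is a $\Gamma^{+i}$-path $\beta$, finite if $\alpha$ is, such that $\beta|\Gamma^i$ has the same trace as $\alpha$. The next lemma is the only place where the completeness proof uses KT2–KT5.

**Lemma 4.4.** *Let $\alpha$ be a finite $\Gamma^i$-path from $A$ to $B$, and let $t$ be a $\Gamma^{+i}$-atom.*

*(a) If $nl\in x$ and $t$ has view $A$, then $\alpha$ has a $\Gamma$-lift starting at $t$.*

*(b) If $pr\in x$ and $t$ has view $B$, then $\alpha$ has a $\Gamma$-lift ending at $t$.*

**Proof.** We can lift one edge at a time, working forward in (a) and backward in (b). So assume that $\alpha$ is a single edge $A\to B$. If $sync\notin x$ and $A=B$, the one-term path $(t)$ is a lift, so we exclude this case.

(a) Suppose $sync\in x$. Then $A$ meets $\bigcirc B$, and $\bigcirc B=\bigcirc K_iB\le K_i\bigcirc B$ by KT5. By (3), $L_it$ meets $K_i\bigcirc B$. By (2) and K3, $t$ meets $\bigcirc B$. So $t$ has a successor with view $B$.

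Suppose $sync\notin x$. Then $A$ meets $A\,U B$ by T3, and $A\,U B\le K_i(A\,U B)$ by KT4. As before, $t$ meets $A\,U B$. Lemma 4.1 gives a path from $t$ with views $A,\dots,A,B$.

(b) By (3), $A$ meets $\bigcirc(B\wedge L_it)$. Suppose $sync\in x$. By KT2 and T2, $\bigcirc L_it\le L_i\bigcirc t$, so $A$ meets $\bigcirc t$ by (2). So $t$ has a predecessor with view $A$.

Suppose $sync\notin x$. Apply KT3 with $\varphi_1=A$, $\varphi_2=B$, and $\varphi_3=\neg t$, and then (2). It follows that $A$ meets $A\,U(B\,U\,t)$, and hence so does some atom $s$ with view $A$. Two applications of Lemma 4.1 give a path from $s$ to $t$ with views $A,\dots,A,B,\dots,B$. ∎

We now come to the main lemma. A lift cannot choose its own views, so it can carry out a plan only when the given path allows it to. We therefore turn each plan for the lift into a plan for the given path, by using Lemma 4.4(a) in both directions.

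**Lemma 4.5.** *Suppose $nl\in x$. Let $\alpha$ be a fair $\Gamma^i$-path, and let $t$ be a $\Gamma^{+i}$-atom whose view is the first term of $\alpha$. Then $\alpha$ has a fair $\Gamma$-lift starting at $t$.*

**Proof.** Write $V=\Gamma^i$, and let $\Delta\supseteq V$ witness the fairness of $\alpha$. The members of $V$ are $i$-local, so $V\subseteq\Delta^i$. The witness for the lift will be
$$\Theta=\Gamma^{+i}+\Delta^i.$$

Fix a $\Theta$-plan $g$. Let $\gamma$ be a finite $\Delta$-path, and let $u$ be a $\Gamma^{+i}$-atom whose view is the first term of $\gamma|V$. Say that $\gamma$ *serves* $u$ if $\gamma|V$ has a $\Gamma$-lift that starts at $u$ and carries out $g$. By Lemma 4.4(a), if $\gamma$ serves $u$, so does every finite extension of $\gamma$.

*Step 1: every such $\gamma$ has an extension that serves $u$.* By Lemma 4.4(a), $\gamma|V$ has a $\Gamma$-lift $\beta$ starting at $u$. Let $s$ and $v$ be the last terms of $\gamma$ and $\beta$. Then $s|V=v|V$, so $s\le L_iv$ by (3). Choose a $\Delta^i$-atom $B$ that meets $s$. Then $B$ meets $L_iv$, and hence meets $v$ by (2). Thus $s\wedge B$ is a $\Delta^{+i}$-atom and $v\wedge B$ is a $\Theta$-atom.

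Let $\eta=g(v\wedge B)$. By Lemma 4.4(a), now with $\Delta$ in place of $\Gamma$, the path $\eta|\Delta^i$ has a $\Delta$-lift $\delta$ starting at $s\wedge B$. Since $V\subseteq\Delta^i$, the paths $\eta|V$ and $\delta|V$ have the same trace. So $\gamma\cdot(\delta|\Delta)$ serves $u$, by means of the lift $\beta\cdot(\eta|\Gamma^{+i})$.

*Step 2: a plan for $\alpha$.* Given a $\Delta$-atom $s$, start with any edge from $s$. Apply Step 1 in turn to each of the finitely many $\Gamma^{+i}$-atoms with view $s|V$. The result is a path $g^*(s)$ that serves them all. This defines a $\Delta$-plan $g^*$.

*Step 3: the lift.* List the $\Theta$-plans as $g_1,g_2,\dots$, each occurring infinitely often. Every suffix of $\alpha$ carries out every $g_k^*$. We can therefore cut $\alpha$ into finite pieces,
$$\alpha=\alpha_1\cdot\alpha_1'\cdot\alpha_2\cdot\alpha_2'\cdots,$$
where $\alpha_k'=g_k^*(s_k)|V$ for some $\Delta$-atom $s_k$. Starting at $t$, lift the pieces in order, each from the atom at which the previous lift ended. For $\alpha_k$, use Lemma 4.4(a). For $\alpha'_k$, use a lift that carries out $g_k$, which Step 2 provides whichever atom we have reached.

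The fusion of these lifts is a $\Gamma$-lift of $\alpha$. It is infinite, since carrying out a plan takes at least one edge, and each of its suffixes carries out every $\Theta$-plan. ∎

## 5 Proofs of Soundness and Completeness

### 5.1 Soundness

The axioms and rules of $\mathrm{S5C}^U_m$ are sound over every class of systems. This is read off the semantics, by induction on time for RT2 and on the number of steps for RC1.

**Lemma 5.1.** *KT2, KT3, KT4, and KT5 are valid in $\mathcal C_m^{pr,sync}$, $\mathcal C_m^{pr}$, $\mathcal C_m^{nl}$, and $\mathcal C_m^{nl,sync}$, respectively.*

**Proof.** Under synchrony an agent's local state changes at every step, so condensing removes nothing. With perfect recall, $(r,n+1)\sim_i(r',n+1)$ therefore implies $(r,n)\sim_i(r',n)$, which gives KT2. With no learning we get the converse implication, which gives KT5.

The truth of $K_i\varphi$ depends only on $i$'s local state. So the truth of $K_i\varphi_1\,U\,K_i\varphi_2$ depends only on $i$'s future, which gives KT4.

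Suppose the antecedent of KT3 holds at $(r,n)$. Choose $(r',n')\sim_i(r,n+1)$ at which $\varphi_3$ fails. If $r_i(n)=r_i(n+1)$, put $h=n'$. Otherwise, by perfect recall, $i$'s history at $(r',n')$ ends with $r_i(n),r_i(n+1)$. There is then $h<n'$ such that $r'_i(h)=r_i(n)$ and $r'_i(h')=r_i(n+1)$ for $h<h'\le n'$. In both cases $(r',h)\sim_i(r,n)$, and $K_i\varphi_1\,U(K_i\varphi_2\,U\neg\varphi_3)$ holds at $(r',h)$. ∎

### 5.2 Dealing with perfect recall, no learning, and synchrony (Theorem 3.1)

Let $\psi\in KL_m$ be consistent. We construct a system in $\mathcal C_m^x$ in which it is satisfied. Let $\Gamma_0$ be the algebra generated by the subformulas of $\psi$, and put
$$\Gamma_{k+1}=\Gamma_k+\Gamma_k^1+\dots+\Gamma_k^m\qquad(k\ge0).$$
Also put $\Gamma_{-1}=\{\mathit{true},\mathit{false}\}$.

The system $\mathcal I$ has one run $r$ for each tuple $(k,i,N,\alpha)$ in which

- $k\ge0$ is the *rank* of the run and $i$ is an agent;
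- $N\ge0$ is a starting time, with $N=0$ if $pr\in x$;
- $\alpha=(s_N,s_{N+1},\dots)$ is a fair $\Gamma_k^{+i}$-path.

For $n\ge N$, the atom $s_n$ is the *label* of $(r,n)$. A primitive proposition is true at exactly those points that have a label implying it.

The *level* of agent $j$ in $r$ is $l=k$ if $j=i$, and $l=k-1$ otherwise. In either case $\Gamma_l^j\subseteq\Gamma_k^{+i}$, so we may put $A_n=s_n|\Gamma_l^j$. For $n\ge N$, the local state $r_j(n)$ consists of

- the level $l$ and the atom $A_n$;
- the time $n$, if $sync\in x$;
- the trace of $(A_0,\dots,A_n)$, if $pr\in x$;
- the trace of $(A_n,A_{n+1},\dots)$, if $nl\in x$.

The agents' states before time $N$, and the environment's states at all times, are the pairs $((k,i,N,\alpha),n)$. We regard these as distinct from the states above, so each occurs at only one point.

**Lemma 5.2.** $\mathcal I\in\mathcal C_m^x$.

**Proof.** If $sync\in x$, every local state contains the time. For the other two properties we may ignore unlabeled points, since each is related only to itself.

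Fix $r$ and $j$, and let $T$ be the trace of $(A_N,A_{N+1},\dots)$. Each time $n\ge N$ corresponds to a position in $T$. If $sync\notin x$ and $A_n=A_{n+1}$, neither the position nor the local state changes between $n$ and $n+1$. Otherwise the position advances by one and the local state changes.

Hence $j$'s history is obtained from $r_j(n)$ by moving the position back one step at a time, and its future by moving it forward, adjusting the time if that is recorded. If $pr\in x$, then $N=0$ and $r_j(n)$ contains all the data needed for the first operation. If $nl\in x$, it contains all the data needed for the second. ∎

**Lemma 5.3.** *Let $\varphi$ be a subformula of $\psi$, and let $(r,n)$ be a point with label $s_n$ on a run of rank $k\ge d(\varphi)$. Then $\varphi$ holds at $(r,n)$ iff $s_n\le\varphi$.*

**Proof.** We use induction on $\varphi$. Propositions and Boolean connectives are immediate, and Lemma 4.3(b) handles $\bigcirc$ and $U$.

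Let $\varphi=K_j\chi$, and let $l$ and $A_n$ be as above for agent $j$ in $r$. Then $l\ge k-1\ge d(\chi)$. Since $\chi\in\Gamma_0\subseteq\Gamma_l$, we have $K_j\chi\in\Gamma_l^j$, so $s_n\le K_j\chi$ iff $A_n\le K_j\chi$.

Suppose $A_n\le K_j\chi$, and let $(r',n')\sim_j(r,n)$. Agent $j$ has level $l$ in $r'$, so $r'$ has rank at least $l$. The label of $(r',n')$ implies $A_n$, and hence $\chi$. By induction, $\chi$ holds at $(r',n')$. So $K_j\chi$ holds at $(r,n)$.

Suppose instead that $A_n\le\neg K_j\chi$. By (2), $A_n$ meets $\neg\chi$, so some $\Gamma_l^{+j}$-atom $t$ with view $A_n$ implies $\neg\chi$. We give $t$ a past $\beta$ and a future $\beta'$, applying Section 4.2 to agent $j$.

- *The past.* If $pr\in x$, let $\beta$ be a $\Gamma_l$-lift of $(A_0,\dots,A_n)$ ending at $t$ (Lemma 4.4(b)), and put $N'=0$. Otherwise put $\beta=(t)$ and $N'=n$.
- *The future.* The path $(A_n,A_{n+1},\dots)$ is fair, being a restriction of a suffix of a fair path. If $nl\in x$, let $\beta'$ be a fair $\Gamma_l$-lift of it starting at $t$ (Lemma 4.5). Otherwise let $\beta'$ be any fair path from $t$ (Lemma 4.3(a)).

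Let $r'$ be the run given by $(l,j,N',\beta\cdot\beta')$, and let $n'$ be the time at which $\beta$ ends. If $sync\in x$, then $n'=n$. So $r'_j(n')$ and $r_j(n)$ agree in every component. The label of $(r',n')$ is $t$, and $r'$ has rank $l\ge d(\chi)$. By induction, $\chi$ fails at $(r',n')$. So $K_j\chi$ fails at $(r,n)$. ∎

Now take $k=d(\psi)$. Since $\psi$ is consistent, some $\Gamma_k^{+1}$-atom implies it, and this atom starts a fair path $\alpha$. By Lemma 5.3, $\psi$ holds at time $0$ of the run given by $(k,1,0,\alpha)$. With Lemmas 5.1 and 5.2, this proves Theorem 3.1.

### 5.3 Dealing with common knowledge (Theorem 3.2)

Here nothing has to be lifted, so ranks are unnecessary. Let $\psi\in CKL_m$ be consistent in $\mathrm{S5C}^U_m$, and define $\Gamma_0$ and $\Gamma_1$ as above. Take one run for each $N\ge0$ and each fair $\Gamma_1$-path $(s_N,s_{N+1},\dots)$, with $r_j(n)=(n,s_n|\Gamma_0^j)$ for $n\ge N$. Labels, propositions, and the remaining local states are treated as before.

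This system is synchronous. At a point $(r,n)$ with label $s$, we have:

(i) If $\varphi\in\Gamma_0$ and $s\le K_j\varphi$, then every point $\sim_j$-related to $(r,n)$ has a label implying $\varphi$.

(ii) For any formula $\theta$, if $s$ meets $L_j\theta$, then some point $\sim_j$-related to $(r,n)$ has a label meeting $\theta$.

Claim (i) holds because $K_j\varphi\in\Gamma_0^j$. For (ii), the formula $A=s|\Gamma_0^j$ meets $\theta$ by (2). Choose a $\Gamma_1$-atom meeting $A\wedge\theta$, and start a fair path from it at time $n$.

We show by induction that a subformula of $\psi$ holds at a labeled point iff the label $s$ implies it. The Boolean and temporal cases are as before. For $K_j\varphi$, use (i), and (ii) with $\theta=\neg\varphi$. For $E\varphi$, do this for every $j$ and use C1.

If $s\le C\varphi$, then C1, C2, and (i) show, one step at a time, that the label of every reachable point implies $\varphi\wedge C\varphi$. By induction, $C\varphi$ holds.

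Conversely, suppose $C\varphi$ holds, and let $\theta$ be the disjunction of the labels of the reachable points. By induction, $\theta\le\varphi$. By (ii), none of these labels meets $L_j\neg\theta$, so $\theta\le K_j\theta$ for every $j$. Thus $\theta\le E(\varphi\wedge\theta)$, and RC1 gives $s\le\theta\le C\varphi$.

Some label implies $\psi$, so $\psi$ is satisfiable in $\mathcal C_m^{sync}$. This proves Theorem 3.2 when $uis\notin x$. The remaining cases are covered next.

### 5.4 Dealing with unique initial states (Theorems 3.2 and 3.3)

Given a system, put one common global state, made of new local states, in front of every run. No old point is related to a new one, and the temporal operators look only forward. So every formula keeps its truth value at the old points, whatever truth assignment the new points receive. The new system has a unique initial state, and it inherits perfect recall and synchrony. This finishes Theorem 3.2, and Theorem 3.3(a) for $nl\notin x$.

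Suppose that $m=1$ and $pr,nl\in x$, and that $\psi$ holds at a point $(r^*,n^*)$ of a system in $\mathcal C_1^x$. First discard the runs $r$ with $r_1(0)\ne r_1^*(0)$. By perfect recall, no discarded point is related to a remaining one, so truth is unaffected. By no learning, the agent has the same future at time $0$ in all remaining runs. Adding the common initial state therefore preserves no learning as well. This proves Theorem 3.3(a).

For Theorem 3.3(b), consider a system in $\mathcal C_m^{nl,sync,uis}$. Each agent has the same future at time $0$ in all runs, and condensing removes nothing. So $(r,n)\sim_i(r',n')$ iff $n=n'$. The system thus has perfect recall and validates $K_i\varphi\Leftrightarrow K_1\varphi$. This gives the equality of the two classes and, with Lemma 5.1, soundness.

For completeness, let $\psi$ be consistent, and replace every $K_i$ in it by $K_1$. The result is provably equivalent to $\psi$, so it is consistent in $\mathrm{AX}_1^{pr,nl,sync}$. By part (a) it is satisfied in a system in $\mathcal C_1^{pr,nl,sync,uis}$. Giving every agent the local state of agent 1 yields a system in $\mathcal C_m^{pr,nl,sync,uis}$ that satisfies $\psi$. ∎

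Part (b) extends to $CKL_m$ on adding C1, C2, and RC1, since $E\varphi$ and $C\varphi$ are then provably equivalent to $K_1\varphi$.

## 6 Remarks on No Learning

Fairness asks more of a path than that it fulfill its own until-formulas. As [HMV04] observes, that weaker property does not pass to lifts. For a concrete example, take one agent, $x=\{nl,sync\}$, and
$$\psi=\neg p\wedge\neg K_1q\wedge L_1(p\,U K_1q).$$
Consider two runs in which the agent's local state is the time. Let $p$ be always false in the first and always true in the second, and let $q$ be true in both exactly from time 2 on. The same $\Gamma_0^{+1}$-atom $s$ holds at times 0 and 1 of the first run, so $(s,s,\dots)$ is a path. The only until-subformula of $\psi$ is false along it, so this path has nothing to fulfill. But its view implies $\neg K_1q$, so no lift of its sequence of views can fulfill $p\,UK_1q$. Lemmas 4.3 and 4.5 show that such a path is not fair.

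Our second remark concerns the class $\mathcal C_1^{nl,uis}$, which appears in none of the theorems above or in those of [HMV04]. An informal comment there suggests that its members have perfect recall, but this need not be so. The system with a single run, in which the agent's states are $a,b,c,b,c,\dots$, belongs to the class. KT3 fails in it at time 0 if $\varphi_1$ holds just in state $a$, $\varphi_2$ holds just in state $b$, and $\varphi_3$ fails just at time 3. So KT3 and KT4 do not axiomatize this class, and we make no completeness claim for it.

## 7 Discussion

The simplification has three sources. First, Lemma 4.5 replaces the $k$-trees of [HMV04], together with their transition functions, descriptive formulas, and compatible and compressed sequences (Lemmas 5.12, 5.13, and 5.19 there). It involves one agent and two paths, and has no induction on the depth of knowledge. Each application simply enlarges the algebra that witnesses fairness.

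Second, the four one-step properties (Lemmas 5.5, 5.8, 5.11, and 5.18 there) take a few lines each once states are treated as atoms of an arbitrary algebra. In particular, the long invariant argument for KT3 becomes two applications of Lemma 4.1.

Third, fairness does not depend on any finite prefix. The past and the future of a new run can therefore be chosen independently, and combining perfect recall with no learning needs no further argument.

We have made no attempt to keep the algebras small. We stratify by nesting depth where [HMV04] uses alternation depth, and the witnesses of fairness are unrestricted. This costs nothing for completeness, but the proof as it stands does not give the known complexity bounds.

## References

[BGK03] D. Berwanger, E. Grädel, and S. Kreutzer. Once upon a time in the West: determinacy, definability, and complexity of path games. In *Proc. LPAR*, 2003.

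[BL12] F. Belardinelli and A. Lomuscio. Interactions between knowledge and time in a first-order logic for multi-agent systems: completeness results. *Journal of Artificial Intelligence Research*, 45:1–45, 2012. arXiv:1401.5849.

[FHMV95] R. Fagin, J. Y. Halpern, Y. Moses, and M. Y. Vardi. *Reasoning about Knowledge*. MIT Press, 1995.

[Grä08] E. Grädel. Banach–Mazur games on graphs. In *Proc. FSTTCS*, 2008.

[HMV04] J. Y. Halpern, R. van der Meyden, and M. Y. Vardi. Complete axiomatizations for reasoning about knowledge and time. *SIAM Journal on Computing*, 33(3):674–703, 2004. Numbering refers to arXiv:cs/0208033.

[HV89] J. Y. Halpern and M. Y. Vardi. The complexity of reasoning about knowledge and time, I: lower bounds. *Journal of Computer and System Sciences*, 38(1):195–237, 1989.

[HWZ00] I. Hodkinson, F. Wolter, and M. Zakharyaschev. Decidable fragments of first-order temporal logics. *Annals of Pure and Applied Logic*, 106:85–134, 2000.

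[KP81] D. Kozen and R. Parikh. An elementary proof of the completeness of PDL. *Theoretical Computer Science*, 14:113–118, 1981.

[Mey94] R. van der Meyden. Axioms for knowledge and time in distributed systems with perfect recall. In *Proc. 9th IEEE Symposium on Logic in Computer Science*, pages 448–457, 1994.

[VV06] D. Varacca and H. Völzer. Temporal logics and model checking for fairly correct systems. In *Proc. 21st IEEE Symposium on Logic in Computer Science*, 2006.

[WZ02] F. Wolter and M. Zakharyaschev. Axiomatizing the monodic fragment of first-order temporal logic. *Annals of Pure and Applied Logic*, 118:133–145, 2002.
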